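\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\vph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{\sc a short construction of nontrivial ricci breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Topping showed that the punctured plane carries complete expanding Ricci
breathers that are not solitons. We give a short proof from the classical
Dirichlet problem on a bounded interval and explicit barriers. It uses neither
the existence and uniqueness theory of instantaneously complete flows nor any
classification of solitons.
\end{abstract}

Call two Riemannian metrics \emph{homothetic} if one is a positive multiple of
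the pull-back of the other by a diffeomorphism. A \emph{breather} is a complete
Ricci flow whose metrics at some two different times are homothetic. Along a
Ricci soliton flow the metrics at all times are homothetic, and a breather that
is not a soliton flow is called \emph{nontrivial}.

By work of Ivey \cite{ivey} and Perelman \cite{perelman}, all breathers on
closed manifolds are trivial. This remains true on noncompact manifolds under
various extra hypotheses, see e.g.\ \cite{zhang,CZ1,CZ2}, but Topping
\cite{breathers} discovered that it fails in general. Chen \cite{chen} has since
found further examples on asymptotically conical K\"ahler--Ricci expanders. The
aim of this note is to give a direct proof of Topping's theorem.

\begin{thm}[Topping \cite{breathers}]
\label{main_thm}
Let $\la>1$. The punctured plane admits a smooth complete Ricci flow $g(t)$,
$t>0$, and a diffeomorphism $\vph$ such that
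$$\vph^*g(t)=\la g(t/\la)\qquad\text{for all }t>0,$$
and such that $g(t)$ is not a Ricci soliton.
\end{thm}

As in \cite{breathers}, products with Euclidean space then give examples in
every higher dimension; see Remark \ref{product_rem}.

The proof in \cite{breathers} starts from an incomplete metric $g_0$ with
$\vph^*g_0=\la g_0$. It obtains a complete flow from the existence theorem of
Giesen and Topping \cite{GT}, the breather identity from the uniqueness theorem
of \cite{uniq}, and nontriviality from the classification of gradient solitons
\cite{BM}. We keep Topping's idea for the initial metric, whose conformal factor
$f$ on the cylinder is an exponential times a periodic function. We also use two
familiar devices, monotone approximation and hyperbolic barriers; compare
\cite{ERV,JEMS,GT}. What we add is the use of $f+Ct$ as Dirichlet data. This
function is an upper barrier and already satisfies the breather identity, so the
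identity passes to the limit of the Dirichlet solutions. The same constant $C$
bounds the distance of the solutions from $f$, and that bound rules out a soliton.

Identify the punctured plane with the cylinder $\R\times S^1$ by
$z=e^{x+i\theta}$. The metrics $g(t)=v(x,t)(dx^2+d\theta^2)$ form a Ricci flow
exactly when
\begin{equation}
\label{pde}
v_t=(\log v)_{xx}.
\end{equation}
We need only the following textbook facts about this equation. Let
$Q=[\alpha,\beta]\times I$, where $I$ is $[0,T]$ or $[0,\infty)$, and let
$\partial_pQ$ consist of the bottom and the two sides of $Q$. A \emph{solution
on $Q$} is a positive continuous function on $Q$ that is smooth and satisfies
\eqref{pde} away from $\partial_pQ$.

\begin{thm}[Classical]
\label{classical_thm}
\leavevmode
\begin{enumerate}
\item[\rm(a)] For each smooth positive function $F$ on $Q$ there is a solution
on $Q$ that equals $F$ on $\partial_pQ$.
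\item[\rm(b)] If two solutions on $Q$ satisfy $v\leq w$ on $\partial_pQ$, then
$v\leq w$ on $Q$.
\item[\rm(c)] If a family of smooth solutions on an open set is locally
uniformly bounded above and away from zero, then it is locally uniformly bounded
in $C^k$ for every $k$.
\end{enumerate}
\end{thm}

Parts (a) and (c) are the standard solvability and interior estimates for
uniformly parabolic equations $v_t=(a(v)v_x)_x$; see
\cite[Chapter V, \S\S1, 3, 6]{LSU}, together with the Schauder estimates. For (a)
on a finite time interval, take $a(v)=1/v$ on the range of $F$, in which the
solution stays by the maximum principle. By (b), the solutions on different time
intervals agree. To see (b), put $q=(\log v-\log w)_+$. Kato's inequality gives
$\partial_t(v-w)_+\leq q_{xx}$ weakly, so $x\mapsto\int_0^Tq\,dt$ is convex. It
is nonnegative and vanishes at $\alpha$ and $\beta$, so $q\equiv0$.

Our lower barriers will be two explicit solutions of \eqref{pde}: the static flat
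cone $\la^x$, and the expanding hyperbolic cusp $(2t+\delta)/(2-x)^2$ on $x\leq0$,
where $\delta>0$. Each will make one end of the cylinder complete.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Set
$$f(x)=\la^x(2+\sin2\pi x),\qquad F(x,t)=f(x)+Ct,$$
where $C\geq2$ is any constant greater than the maximum of the periodic function
$\la^{-x}|f''|+\la^{-2x}(f')^2$. For each integer $n\geq1$, let $v_n$ be the
solution on $Q_n=[-n,n]\times[0,\infty)$ that equals $F$ on $\partial_pQ_n$. We
claim that
\begin{equation}
\label{bounds}
v_n\geq\la^x\qquad\text{and}\qquad|v_n-f|\leq Ct.
\end{equation}
The first bound is comparison with the cone. For the second, put $u=v_n-f$. At
any point of $Q_n\setminus\partial_pQ_n$ where $u_x=0$, equation \eqref{pde} and
the first bound give
$$\Big|u_t-\frac{u_{xx}}{v_n}\Big|
=\Big|\frac{f''}{v_n}-\frac{(f')^2}{v_n^2}\Big|<C.$$
Neither of the functions $\pm u-Ct$ is positive anywhere on $\partial_pQ_n$. At a
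positive maximum of one of them over $Q_n\cap\{t\leq T\}$ we would therefore have
$u_x=0$, $\pm u_{xx}\leq0$ and $\pm u_t\geq C$, contradicting the last display.
This proves \eqref{bounds}.

Next we pass to the limit. Both \eqref{pde} and $F$ are invariant under the
substitution $v(x,t)\mapsto\la^{-1}v(x+1,\la t)$. Thus
$$\tilde v_n(x,t)=\la^{-1}v_n(x+1,\la t)$$
is a solution on $[-n-1,n-1]\times[0,\infty)$. Like $v_n$, it lies below $F$ and
equals $F$ on the parabolic boundary of its strip. If two such solutions have
nested strips, then by comparison the one on the wider strip is the smaller. Hence
$$v_{n+1}\leq v_n\ \text{ on }Q_n,\qquad
v_{n+1}\leq\tilde v_n\leq v_{n-1}\ \text{ on }Q_{n-1}\quad(n\geq2).$$
So $v_n$ and $\tilde v_n$ have a common pointwise limit $v$, which satisfies
\eqref{bounds} and
$$v(x+1,t)=\la v(x,t/\la).$$
By \eqref{bounds} and Theorem \ref{classical_thm}(c), the convergence is locally
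smooth on $\R\times(0,\infty)$. Therefore $g(t)=v(x,t)(dx^2+d\theta^2)$ is a Ricci
flow with $\vph^*g(t)=\la g(t/\la)$, where $\vph(x,\theta)=(x+1,\theta)$.

For completeness, compare $v_n$ with the cusp $(2t+\la^{-n})/(2-x)^2$ on
$[-n,0]\times[0,1]$. On the bottom and the left side, the cusp is at most
$2t+\la^{-n}\leq F=v_n$. On the right side it is at most $3/4$, while
$v_n\geq1$. Letting $n\to\infty$ gives
$$v(x,t)\geq\frac{2t}{(2-x)^2}\qquad\text{for }x\leq0,\ 0<t\leq1.$$
Since also $v\geq1$ for $x\geq0$, the integral $\int\sqrt v\,dx$ diverges at both
ends. Thus $g(t)$ is complete for $0<t\leq1$, and then for all $t>0$ by the
breather identity.

Finally, suppose that the flow were a soliton. Then for each $t>0$ we could write
$g(t)=c\,\psi^*g(1)$, with $c>0$ and the diffeomorphism $\psi$ depending on $t$.
Being conformal, $\psi$ is a map $z\mapsto bz^{\pm1}$ of $\C\setminus\{0\}$ or the
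complex conjugate of one. With $s=\log|b|$, this means that
$$v(x,t)=c\,v(\pm x+s,1)\qquad\text{for all }x.$$
The sign is $+$, because by \eqref{bounds} each $v(\cdot,t)$ is bounded as
$x\to-\infty$ and tends to infinity as $x\to+\infty$. Replace $x$ by $x+k$, divide
by $\la^{x+k}$, and let the integer $k$ tend to $+\infty$. By \eqref{bounds} again,
$$2+\sin2\pi x=c\la^s\big(2+\sin2\pi(x+s)\big).$$
Averaging in $x$ gives $c\la^s=1$, and then $s\in\Z$. For fixed $x$, the continuous
function $t\mapsto v(x,t)$ thus takes values in the countable set
$\{\la^{-s}v(x+s,1):s\in\Z\}$. It is therefore constant, and equal to $f(x)$ by
\eqref{bounds}. But $\int_{-\infty}^0\sqrt f\,dx<\infty$, which contradicts the
completeness of $g(t)$.
\end{proof}

\begin{rem}
\label{product_rem}
The product of $g(t)$ with a Euclidean factor $\R^m$ is a breather under the map
$(p,y)\mapsto(\vph(p),\sqrt\la\,y)$, and it is again nontrivial. Indeed, no $g(t)$
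is flat: otherwise $\log v$ would be affine in $x$, hence constant by completeness,
contrary to $v\geq\la^x$. At a point of nonzero curvature, the tangent plane to the
surface factor is the image of the Ricci endomorphism. A homothety between two time
slices of the product must respect these planes at such a point, and so everywhere
by parallel transport. It then restricts to a homothety of the surface factors.
\end{rem}

\begin{rem}
The factor $2+\sin2\pi x$ can be replaced by any smooth nonconstant function
$h\geq1$ of period $1$. The only change is that $s$ now lies in the group of
periods of $h$, which is still countable. The choice $h=e^{2+2\sin2\pi x}$ gives a
constant multiple of the initial metric in \cite{breathers}. By the uniqueness of
complete flows attaining given data in $L^1_{\rm loc}$ \cite[Theorem 1.4]{TY}, our
construction then recovers Topping's example up to parabolic rescaling. This
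identification plays no part in the proof above.
\end{rem}

\end{document}
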